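\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\LinH}{\mathrm{LinH}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\anc}{\operatorname{anc}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\tpl}[1]{\overline{#1}}
\renewcommand{\phi}{\varphi}

\title{The Exact Boundary of Tractability for\\ Monadic Second-Order Logic on Coloured Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By Courcelle's theorem, model-checking for monadic second-order logic ($\MSO_2$) is fixed-parameter tractable on classes of bounded tree-width. Kreutzer proved it intractable on classes closed under colourings whose tree-width is, in an effective sense, more than poly-logarithmic. He asked for a structural property that characterises the tractable classes.

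We give such a characterisation for all classes closed under colourings. Let $u_c(G)$ be the largest size of a set in $G$ that cannot be split by small separators and can be linearly ordered by a formula, where $c$ measures both requirements. We show that every sentence can be evaluated in time $2^{O(u_c(G))}\cdot|G|^{O(1)}$, for a $c$ depending on the sentence. Conversely, on every single graph $G$, a fixed sentence simulates any given problem of the linear-time hierarchy on inputs of length $u_c(G)$. Hence, if this hierarchy requires circuits of exponential size, model-checking is fixed-parameter tractable on a class if, and only if, $u_c(G)=o(\log|G|)$ for all $c$. Under the non-uniform exponential-time hypothesis the criterion is tight up to a factor $\log\log|G|$. For classes excluding a topological minor it is purely graph theoretical.
\end{abstract}

\section{Introduction}

The model-checking problem for a logic asks whether a given sentence $\phi$ holds in a given finite structure $G$. For monadic second-order logic with quantification over sets of vertices and edges ($\MSO_2$), the problem is NP-hard even for fixed sentences. One therefore looks for classes of inputs on which it is \emph{fixed-parameter tractable} (fpt), that is, solvable in time $f(|\phi|)\cdot|G|^{O(1)}$, or at least in XP, that is, solvable in time $f(|\phi|)\cdot |G|^{f(|\phi|)}$. Courcelle's theorem \cite{Courcelle90} says that classes of bounded tree-width are of this kind.

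Kreutzer \cite{Kreutzer12} set the goal of finding a structural property that a class has precisely when model-checking is tractable on it. He studied this question for classes closed under colourings. He proved that, under certain density and constructibility conditions, tree-width above a fixed power of $\log|G|$ rules out membership in XP unless \textsc{Sat} can be solved in sub-exponential time. On the other hand, there are tractable classes of unbounded tree-width \cite{MakowskyM03,KreutzerT10}. To our knowledge, no criterion was known for the range between constant and poly-logarithmic tree-width.

In this paper we give a criterion that applies to every class closed under colourings. It cannot be phrased as a bound on tree-width. As we shall see, some classes of tree-width $\log\log\log|G|$ are intractable, while others of nearly logarithmic tree-width are tractable.

We need some notation to state the result. The \emph{elements} of a graph $G$ are its vertices and edges. We write $U=U(G)$ for the set of elements and $|G|$ for their number. The \emph{incidence graph} $I=I(G)$ has vertex set $U$ and joins every edge of $G$ to its two ends. A \emph{colouring} of $G$ is a finite tuple of subsets of $U$. For a class $\CCC$ of graphs, $\MC(\MSO_2,\CCC)$ is the problem of deciding, given a colouring of some $G\in\CCC$ and a sentence $\phi$ that may mention the colours, whether $\phi$ holds. The number of colours is not fixed in advance. Let $\exp_0(s):=s$ and $\exp_{c+1}(s):=2^{\exp_c(s)}$.

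\begin{defi}\label{def:u}
Let $G$ be a graph, $T\subseteq U(G)$ and $c\ge0$.
\begin{enumerate}[(1)]
\item $T$ is \emph{$c$-unbreakable} if every separation $(A,B)$ of $I(G)$ satisfies
\[
\min\{|T\cap A|,\,|T\cap B|\}\le \exp_c(|A\cap B|).
\]
\item $T$ is \emph{$c$-orderable} if some $\MSO_2$-formula $\omega(x,y,Z_1,\dots,Z_c)$ of quantifier rank at most $c$ defines a linear order on $T$ in $G$, for a suitable choice of $Z_1,\dots,Z_c\subseteq U(G)$.
\end{enumerate}
We write $u_c(G)$ for the largest size of a set that is both $c$-unbreakable and $c$-orderable.
\end{defi}

Note that $u_c(G)$ is non-decreasing in $c$, and positive for $c\ge1$.

The \emph{linear-time hierarchy} $\LinH$ consists of the languages accepted by alternating Turing machines in linear time with a bounded number of alternations. We use the following assumption.
\begin{quote}
(LH)\quad There are $L\in\LinH$ and $\delta>0$ such that, for all sufficiently large $\ell$, every Boolean circuit deciding $L$ on inputs of length $\ell$ has size at least $2^{\delta\ell}$.
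\end{quote}
Our main result is the following dichotomy.

\begin{thm}\label{thm:main}
Assume \textup{(LH)} and let $\CCC$ be any class of graphs.
\begin{enumerate}[\em(1)]
\item $\MC(\MSO_2,\CCC)$ is fpt if, and only if, $u_c(G)=o(\log|G|)$ on $\CCC$ for every $c$.
\item $\MC(\MSO_2,\CCC)$ is in \textup{XP} if, and only if, $u_c(G)=O(\log|G|)$ on $\CCC$ for every $c$.
\end{enumerate}
The ``if'' directions do not need \textup{(LH)}.
\end{thm}

No density or constructibility condition is imposed on $\CCC$. The function $f$ in the definition of fpt is arbitrary here. For computable $f$ the theorem holds with an effective reading of $o(\cdot)$, see Section~\ref{sec:main}.

We do not know whether (LH) follows from the non-uniform exponential-time hypothesis (ETH), which gives circuit size $2^{\Omega(\ell/\log\ell)}$. Under non-uniform ETH the criterion is still correct up to a factor $\log\log|G|$ (Corollary~\ref{cor:eth}).

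Theorem~\ref{thm:main} follows from two unconditional results about individual graphs. The first is an algorithm.

\begin{thm}\label{thm:alg}
There are an algorithm, a computable function $f$ and a constant $a$ with the following property. Given a coloured graph $G$ and a sentence $\phi$, the algorithm decides $G\models\phi$ in time $2^{c\cdot u_c(G)}\cdot|G|^a$, where $c=f(|\phi|)$.
\end{thm}

The second is a matching reduction.

\begin{thm}\label{thm:hard}
Let $L\in\LinH$ and $c,d\ge1$. There are a sentence $\phi$ and a number $m_0$, computable from $c$ and $d$, such that the following holds for every graph $G$ with $u_c(G)\ge m_0$ and every $1\le\ell\le d\cdot u_c(G)$. There are colourings $G_w$ of $G$, for $w\in\{0,1\}^\ell$, with
\[
G_w\models\phi\iff w\in L .
\]
Whether a given element has a given colour in $G_w$ is either independent of $w$ or equal to a fixed bit of $w$.
\end{thm}

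Thus, under (LH), the numbers $u_c(G)$ determine the cost of $\MSO_2$ on the colourings of each graph $G$, up to polynomial factors and constant factors in the exponent.

We list some applications, all proved in Section~\ref{sec:main}. If $\CCC$ excludes a topological minor, for instance if it is planar or has bounded degree, then orderability can be dropped from Definition~\ref{def:u}. Tractability then depends only on the sizes of unbreakable sets. The class of $(w(n)\times n)$-grids, where $w(n)\le n$, is tractable exactly when $w$ grows more slowly than every iterated logarithm. The class of complete bipartite graphs $K_{w(n),n}$ has essentially the same tree-width, but it is tractable exactly when $w(n)=o(\log\log n)$.

\medskip\noindent\textbf{Related work.}
Makowsky and Mari\~no \cite{MakowskyM03} proved intractability for classes of unbounded tree-width closed under topological minors. Kreutzer's lower bound \cite{Kreutzer12} was carried over to classes closed under subgraphs by Kreutzer and Tazari \cite{KreutzerT10}. Ganian et al.\ \cite{Ganian14} replaced the constructibility conditions by a non-uniform hypothesis, as we do here. The last three results all need poly-logarithmic tree-width. A different line of work studies how the running time depends on the sentence when the tree-width is bounded \cite{FrickG04,Lampis14,LPSXZ26}. Our encoding of numbers is a variant of the one by Frick and Grohe \cite{FrickG04}.

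The closest predecessor of our algorithm is the reduction of model-checking to unbreakable graphs by Lokshtanov, Ramanujan, Saurabh and Zehavi \cite{LRSZ18}. It deals with separators up to one fixed size, whereas we have to treat all sizes simultaneously and lose only a constant factor. Definable orders on graphs were studied by Blumensath and Courcelle \cite{BlumensathC14}. We also use the pruning of equivalent subtrees as in \cite{GajarskyH15}, types as data structures as in \cite{KneisLR11}, important separators \cite{Marx06,ChenLL09}, and arguments of Robertson and Seymour on tangles and on approximating tree-width \cite{GMX,GMXIII}.

\medskip\noindent\textbf{Organisation.}
Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:types} introduces types. Section~\ref{sec:overview} explains the proof informally. Theorem~\ref{thm:alg} is proved in Sections~\ref{sec:order} and~\ref{sec:alg}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:main} derives the main theorem and its applications, and Section~\ref{sec:conclusion} lists open problems.

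\section{Preliminaries}\label{sec:prelims}

\subsection{Graphs and Separations}
Graphs are finite, simple and non-empty, and logarithms are to base $2$. We refer to \cite{Diestel} for tree-width and Menger's theorem.

For a set $C$ of vertices of a graph $H$, let $N(C)$ be the set of vertices outside $C$ that have a neighbour in $C$. The function $|N(\cdot)|$ is submodular:
\begin{equation}\label{eq:submod}
|N(C\cap D)|+|N(C\cup D)|\le|N(C)|+|N(D)|.
\end{equation}
A \emph{separation} of $H$ is a pair $(A,B)$ with $A\cup B=V(H)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. If $(A,B)$ and $(A',B')$ are separations, then so are $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$, and the two pairs have the same sum of orders.

We call $0$-unbreakable sets \emph{well-linked}. By Menger's theorem, $W\subseteq U$ is well-linked if, and only if, any two subsets of $W$ of the same size $j$ are joined by $j$ disjoint paths in $I$.

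Let $x\in K\subseteq V(H)$. A connected set $D$ with $x\in D\subseteq K$ is \emph{important for $x$ in $K$} if there is no connected set $D'$ with $D\subsetneq D'\subseteq K$ and $|N(D')|\le|N(D)|$. If we add a vertex $t$ adjacent to all of $V(H)\setminus K$, the neighbourhoods of these sets are the important $x$--$t$ separators of \cite{Marx06}. We need the standard bound on their number.

\begin{thm}[\cite{ChenLL09}, see also {\cite[Chapter~8]{Cygan15}}]\label{thm:important}
At most $4^s$ sets $D$ with $|N(D)|\le s$ are important for $x$ in $K$.
\end{thm}

\subsection{Logic}
We view $\MSO_2$ on $G$ as monadic second-order logic on $I(G)$, with unary predicates for $V(G)$ and for the colours. From now on we simply write $\MSO$. Sets used as values of free variables are called \emph{parameters}.

\begin{thm}[More and Olive \cite{MoreO97}, building on \cite{Lynch82}]\label{thm:linh}
For every $L\in\LinH$ there is a monadic second-order sentence $\psi$ such that a non-empty word $w=w_0\cdots w_{\ell-1}$ is in $L$ if, and only if,
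$(\{0,\dots,\ell-1\},<,+,\{i:w_i=1\})\models\psi$. Here $+$ is the ternary relation of addition.
\end{thm}

\subsection{Depth-First Search Trees}\label{sec:dfs}
Let $G$ be connected and fix a depth-first search tree of $G$. Every edge of $G$ then joins a vertex, its \emph{lower end}, to an ancestor of that vertex. We extend the tree to a rooted tree $\TTT$ on $U$ by making each edge of $G$ a leaf below its lower end.

Let $\anc(v)$ be the set of proper ancestors of $v$ in $\TTT$, and let $U_v$ consist of $v$ and its descendants. The set $U_v$ is connected in $I$, and all its neighbours lie in $\anc(v)$. The ancestor relation of $\TTT$ is $\MSO$-definable from two parameters, the root and the edge set of the search tree. In particular, $\anc(v)$ carries a definable linear order.

With these parameters, taken in each component if $G$ is disconnected, a formula can tell the two ends of an edge apart. A set of edges of $I$ can then be represented by two sets of edges of $G$. So $\MSO$ can quantify over subgraphs of $I$.

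\section{Types in Monadic Second-Order Logic}\label{sec:types}

Let $K$ and $S$ be disjoint subsets of $U$, and let $\tpl X=X_1\dots X_k$ be a tuple of subsets of $U$. We always assume that $X_1=U$ and $X_2=V(G)$. The \emph{facts} are the following statements, for $i,j\le k$ and $s\in S$:
\begin{enumerate}[(F1)]
\item $(X_i\setminus X_j)\cap K\ne\emptyset$;
\item some element of $X_i\cap K$ is adjacent in $I$ to some element of $X_j\cap K$;
\item $s$ is adjacent in $I$ to some element of $X_i\cap K$.
\end{enumerate}

\begin{defi}
The \emph{$0$-type} $\tp_0(K,S,\tpl X)$ is the set of true facts. The \emph{$(r+1)$-type} is
\[
\tp_{r+1}(K,S,\tpl X):=\{\tp_r(K,S,\tpl XY):Y\subseteq K\}.
\]
A \emph{branch} of an $r$-type $\tau$ is a sequence $\tau\ni\tau_1\ni\dots\ni\tau_r$. We write $\|\tau\|$ for the number of branches. Thus $\|\tau\|=1$ if $r=0$, and $\|\tau\|=\sum_{\sigma\in\tau}\|\sigma\|$ otherwise.
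\end{defi}

The following properties are immediate. A type determines the types of lower rank and the types of sub-tuples. It also determines which elements of $S$ have a neighbour in $K$, and it does not change if the other elements are removed from $S$.

Individual variables can be replaced by singleton sets, and singletons are definable from inclusion. So for every sentence $\phi$ we can compute a $q\ge1$ such that the truth of $\phi$ can be read off from $\tp_q(U,\emptyset,\tpl X)$, where $\tpl X$ includes the colours mentioned in $\phi$.

Suppose that at most $s$ elements of $S$ have a neighbour in $K$. Then at most $F:=2(k+q)^2+(k+q)s$ facts can occur in $\tau=\tp_q(K,S,\tpl X)$, so that $\|\tau\|\le\exp_q(F)^q$. Hence
\begin{equation}\label{eq:h}
s+\log\|\tau\|\le h(s):=(q+1)\exp_q\big(2(k+q)^2+(k+q)s\big).
\end{equation}

For $0$-types let $\sigma\oplus\tau:=\sigma\cup\tau$, and for higher ranks let $\sigma\oplus\tau:=\{\sigma'\oplus\tau':\sigma'\in\sigma,\tau'\in\tau\}$. This operation is commutative and associative. By induction on the rank, if $K$ and $K'$ are disjoint and not adjacent, then the type of $K\cup K'$ is the sum of the types of $K$ and $K'$.

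\begin{lem}\label{lem:compose}
Let $K=Z\mathbin{\dot\cup}D_1\mathbin{\dot\cup}\cdots\mathbin{\dot\cup}D_p$, where no two of the $D_i$ are adjacent, and let $\tau_i:=\tp_q(D_i,S\cup Z,\tpl X)$. For fixed $G$, $Z$, $S$ and $\tpl X$, the type $\tp_q(K,S,\tpl X)$ depends only on $\tau_1\oplus\dots\oplus\tau_p$. It can be computed from the $\tau_i$ in time polynomial in
$2^{q|Z|}\cdot\prod_i\|\tau_i\|\cdot|G|\cdot(k+q)$.
\end{lem}
\begin{proof}
The facts of $K$ are determined by the traces of the sets on $Z$ and by the union of the facts of the $D_i$. Indeed, adjacency between an element of $Z$ and a subset of $D_i$ is a fact of kind (F3) for $D_i$. For higher rank, run through all choices of a subset of $Z$ and of one member of each $\tau_i$, and recurse. This builds a tree with $2^{q|Z|}\prod_i\|\tau_i\|$ leaves, from which duplicates are removed by sorting.
\end{proof}

Write $p\cdot\tau$ for the sum of $p$ copies of $\tau$.

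\begin{lem}\label{lem:threshold}
If $p\ge\|\tau\|$, then $p\cdot\tau=(p+1)\cdot\tau$.
\end{lem}
\begin{proof}
This is clear for $0$-types. Otherwise, a member of $p\cdot\tau$ has the form $\bigoplus_{\sigma\in\tau}p_\sigma\cdot\sigma$ with $\sum p_\sigma=p$. Some $p_\sigma$ is at least $\|\sigma\|$, and by induction it can be increased by one without changing the sum. Conversely, if $\sum p_\sigma=p+1$, then some $p_\sigma$ exceeds $\|\sigma\|$ and can be decreased by one.
\end{proof}

\begin{lem}\label{lem:compare}
Let $S$ carry a definable linear order. Then the $r$-types over $S$ can be linearly ordered so that equality and order between $\tp_r(K,S,\tpl X)$ and $\tp_r(K',S,\tpl X')$ are expressed by formulas in $K,K',S,\tpl X,\tpl X'$. These formulas depend only on $r$, on $k$ and on the formula ordering $S$.
\end{lem}
\begin{proof}
Order the facts by their kind, then by their indices, and then by $s$. Given a linearly ordered set, order its subsets by letting $\tau<\tau'$ if the least element of the symmetric difference lies in $\tau'$. This orders the types of all ranks.

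For $0$-types, equality and order are first-order definable from the order on $S$. For $(r+1)$-types, a quantifier over the members of a type is a quantifier over the subsets of $K$ or $K'$, and members are compared by the formulas for rank $r$.
\end{proof}

The point of the lemma is that the formulas do not depend on the size of $S$.

\section{A High Level Description of the Main Proof}\label{sec:overview}

Evaluating a sentence by brute force takes time exponential in the number of elements. There are two reasons why a part of a graph may cost less than its size suggests. First, a part with only $s$ neighbours has a type of size bounded by a fixed tower of exponentials in $s$, however large the part is. Second, if there are very many parts with the same neighbours and the same type, then most of them are redundant. Theorem~\ref{thm:main} says that there is no third reason. The two conditions in Definition~\ref{def:u} express that neither saving is available.

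The algorithm makes the second saving by deleting redundant subtrees of $\TTT$. We show in Section~\ref{sec:order} that whatever remains is orderable by a formula depending only on $\phi$. Subtrees of different types are ordered by Lemma~\ref{lem:compare}. Subtrees of equal type are few enough to be given distinct labels. The difficulty is that labelled subtrees are nested to unbounded depth, so that their labels compete for space. We resolve this by showing that a label can be stored in a part of its subtree that is reduced with respect to a smaller rank.

The first saving is made in Section~\ref{sec:alg}. We choose a maximal set $T$ that is not concentrated behind any small separator. This set is unbreakable, and it is orderable because it lies in the reduced graph. Hence $|T|\le u_c(G)$. By maximality, every other element lies behind a small separator, and the parts behind these separators are solved recursively. A count of important separators shows that their types can be combined in time $2^{O(|T|)}$.

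For the lower bound we take an unbreakable ordered set $T$. It contains, everywhere, tiny subsets whose sizes can be compared by disjoint paths. A bounded number of rounds of binary encoding turns these into short codes for large numbers. We then write the sequence $0,1,0,2,0,1,0,3,\dots$ along $T$. This takes constant space per entry on average, and it lets us define addition on a constant fraction of $T$. Theorem~\ref{thm:linh} does the rest.

\section{Ordering Reduced Graphs}\label{sec:order}

Throughout this section $G$ is connected and $\TTT$ is as in Section~\ref{sec:dfs}. A \emph{subtree} is a non-empty set $R\subseteq U$ that is connected in $\TTT$. Its \emph{top} is its node nearest to the root. For $v\in R$ we let $R_v:=R\cap U_v$ and
\[
\tp_r(R_v,\tpl X):=\tp_r(R_v,\anc(v),\tpl X).
\]
We call this the \emph{type of $v$ in $R$}. The type of $R$ is the type of its top.

\begin{defi}
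A subtree $R$ is \emph{$r$-reduced} with respect to $\tpl X$ if, for every $r$-type $\tau$, no node has more than $\|\tau\|$ children in $R$ of type $\tau$. If some node has more than $\|\tau\|$ such children, a \emph{pruning step} deletes $R_w$ for one such child $w$.
\end{defi}

\begin{lem}\label{lem:prune}
A pruning step does not change the $r$-type of any remaining node. Hence every subtree contains an $r$-reduced subtree with the same top and the same $r$-type.
\end{lem}
\begin{proof}
Let $v$ be the parent of $w$. The subtrees below different children of $v$ are not adjacent, and by Lemma~\ref{lem:threshold} the sum of their types is unchanged. Lemma~\ref{lem:compose} with $Z=\{v\}$ shows that the type of $v$ is unchanged. The same follows in turn for each ancestor of $v$. No other node is affected.
\end{proof}

\begin{lem}\label{lem:branches}
Let $w\in R$ and let $S$ be the set of nodes in $\anc(w)$ adjacent to $R_w$. Then $\|\tp_r(R_w,\tpl X)\|\ge\max\{2,|S|\}^r$.
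\end{lem}
\begin{proof}
The sets $Y=\emptyset$ and $Y=R_w$ satisfy different facts. If $|S|\ge3$, then $w$ is a vertex of $G$. Each $s\in S$ is then incident with an edge $e_s\in R_w$ whose other end lies in $R_w$, so the sets $Y=\{e_s\}$ satisfy pairwise different facts (F3). Different sequences of $r$ sets from one such list give different branches.
\end{proof}

\begin{thm}\label{thm:order}
From $r$ and $k$ one can compute a $c$ such that every subtree that is $r$-reduced with respect to a tuple of $k$ sets is $c$-orderable.
\end{thm}
\begin{proof}
We construct formulas $\omega_{r,k}(x,y,R,\tpl X,\tpl Y)$, which may also use the two parameters defining $\TTT$. They will have the following properties.
\begin{itemize}
\item If $R$ is $r$-reduced with respect to $\tpl X$, then for some $\tpl Y$ the formula linearly orders the children in $R$ of each node of $R$.
\item The formula depends on $\tpl X$ and $\tpl Y$ only through their traces on $R$.
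\end{itemize}
The pre-order traversal of $R$ is then definable, which proves the theorem.

We use induction on $r$, for all $k$ simultaneously. Siblings have the same ancestors, so Lemma~\ref{lem:compare} applies to their types. If $r=0$, siblings have distinct types and we order them by type.

Let $r\ge1$. Working from the top down, we choose certain nodes of $R$ as \emph{leaders}. Each leader $w$ receives a \emph{label} $\tpl Z^w$, which is a tuple of $r$ subsets of $R_w$, and a \emph{region} $Q^w\subseteq R_w$. The top of $R$ is a leader and its label is arbitrary.

Suppose that $w$ is a leader whose label has been chosen. By Lemma~\ref{lem:prune} there is a subtree $Q^w\subseteq R_w$ with top $w$ that is $(r-1)$-reduced with respect to $\tpl X\,\tpl Z^w$ and satisfies
\begin{equation}\label{eq:region}
\tp_{r-1}(Q^w,\tpl X\,\tpl Z^w)=\tp_{r-1}(R_w,\tpl X\,\tpl Z^w).
\end{equation}
The nodes of $R_w\setminus Q^w$ whose parent lies in $Q^w$ become new leaders.

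We now choose their labels. Consider all new leaders $v$ with a common parent and a common type $\tau=\tp_r(R_v,\tpl X)$. As $R$ is $r$-reduced, there are at most $\|\tau\|$ of them, so we can assign distinct branches of $\tau$ to them. If $v$ is assigned $\tau\ni\tau_1\ni\dots\ni\tau_r$, choose $Z^v_1,\dots,Z^v_r\subseteq R_v$ one after the other so that
\[
\tp_{r-j}(R_v,\tpl XZ_1^v\dots Z^v_j)=\tau_j\qquad(1\le j\le r).
\]
All these types have rank at most $r-1$. Hence $\tp_{r-1}(R_v,\tpl X\,\tpl Z^v)$ determines the branch. By \eqref{eq:region}, applied to $v$, we obtain:
\begin{itemize}
\item[$(*)$] Two distinct leaders with the same parent differ in $\tp_r(R_v,\tpl X)$ or in $\tp_{r-1}(Q^v,\tpl X\,\tpl Z^v)$.
\end{itemize}

The regions partition $R$. A node lies in the region of the nearest leader at or above it, so the regions are definable from the set of leaders. Because they are disjoint, a single tuple $\tpl Z$ agrees with $\tpl Z^w$ on $Q^w$ for every $w$. By induction, $\omega_{r-1,k+r}$ orders the siblings within each region, given suitable parameters. Again a single tuple $\tpl Y'$ serves for all regions.

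Let $\tpl Y$ consist of the set of leaders, $\tpl Z$ and $\tpl Y'$. The formula $\omega_{r,k}$ orders the children of a node $x$ as follows. First come the children in the region of $x$, ordered by $\omega_{r-1,k+r}$ applied to that region. Then come the leaders, ordered lexicographically by the two types in $(*)$. This is definable by Lemma~\ref{lem:compare}, and it is a linear order by $(*)$.
\end{proof}

\section{The Model-Checking Algorithm}\label{sec:alg}

Fix $\phi$, the corresponding rank $q\ge1$, and the tuple $\tpl X$ of $k$ sets. For now let $G$ be connected. With $h$ as in \eqref{eq:h}, let
\[
g(s):=8^s\,s!\;h(s).
\]
Then $g(s)\ge8^sh(s)$, and $g(s)\ge8s\cdot g(s-1)$ for $s\ge1$. Since $g$ is bounded by a tower of fixed height, we can compute a $c\ge1$ such that
\begin{itemize}
\item $g(2s)+s\le\exp_c(s)$ for all $s\ge0$, and
\item every subtree that is $q$-reduced with respect to $\tpl X$ is $c$-orderable (Theorem~\ref{thm:order}).
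\end{itemize}
Let $u:=u_c(G)$. The algorithm does not know $u$ and never constructs an order. Both are used only to bound its running time. We call a computation \emph{fast} if it takes time $(2^{qu}|G|)^{O(1)}$ times a computable function of $\phi$, where the $O(1)$ is an absolute constant.

\subsection{Covering by Parts with Small Boundary}
In this subsection and the next, $R$ is a $q$-reduced subtree and $S$ is the set of proper ancestors of its top that are adjacent to $R$. Neighbourhoods $N(\cdot)$ are taken in $H:=I[R\cup S]$. Well-linkedness always refers to $I$. We begin with a standard uncrossing argument.

\begin{lem}\label{lem:uncross}
Given $C_1,\dots,C_p\subseteq V(H)$, one can find in polynomial time pairwise disjoint and non-adjacent sets $D_i\subseteq C_i$ with $|N(D_i)|\le|N(C_i)|$ and
\[
\Big|\bigcup_i C_i\setminus\bigcup_i D_i\Big|\le\sum_i|N(C_i)|.
\]
\end{lem}
\begin{proof}
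Add a loop at every vertex of $H$, and count loops as edges. For an edge set $F$, let $\partial F$ be the set of vertices incident both with an edge in $F$ and with an edge not in $F$. The function $|\partial F|$ is symmetric and submodular, and therefore
\[
|\partial(F\setminus F')|+|\partial(F'\setminus F)|\le|\partial F|+|\partial F'|.
\]
Start with the set $F_i$ of edges incident with $C_i$, so that $\partial F_i=N(C_i)$. While some $F_i$ and $F_j$ with $i\ne j$ intersect, replace $F_i$ by $F_i\setminus F_j$, or $F_j$ by $F_j\setminus F_i$, whichever does not increase the boundary. This preserves $\bigcup F_i$ and decreases $\sum|F_i|$.

At the end, let $D_i$ be the set of vertices all of whose edges lie in $F_i$. These sets are disjoint and non-adjacent, $D_i\subseteq C_i$, and $N(D_i)\subseteq\partial F_i$. A vertex of $\bigcup C_i$ has its loop in some $F_j$, and so it lies in $D_j\cup\partial F_j$.
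\end{proof}

The next lemma is the core of the algorithm.

\begin{lem}\label{lem:cover}
Let $K\subseteq R$ and suppose that $N(K)$ is contained in a well-linked set $W$. Then there is a fast computation of a partition $K=Z\mathbin{\dot\cup}D_1\mathbin{\dot\cup}\cdots\mathbin{\dot\cup}D_p$ such that no two of the $D_i$ are adjacent and
\[
|Z|\le5u,\qquad g(|N(D_i)|)\le u\ \text{ for all }i,\qquad \sum_i h(|N(D_i)|)\le4u .
\]
\end{lem}
\begin{proof}
For $X\subseteq K$ let
\[
\kappa(X):=\min\{|N(C)|:X\subseteq C\subseteq K\}.
\]
By \eqref{eq:submod}, the sets attaining the minimum are closed under unions. The largest of them is
\[
C_X=\{x\in K:\kappa(X\cup\{x\})=\kappa(X)\}.
\]
Both $\kappa(X)$ and $C_X$ are found by minimum cut computations. Call $T\subseteq K$ \emph{sparse} if $|X|\le g(\kappa(X))$ for all $X\subseteq T$. In that case $|T\cap C|\le g(|N(C)|)$ for all $C\subseteq K$.

\smallskip\noindent\emph{Step 1: every sparse set $T$ has at most $u$ elements.}
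As a subset of $R$, the set $T$ is $c$-orderable. Let $(A,B)$ be a separation of $I$ of order $s$. Since $W$ is well-linked, we may assume that $|W\cap A|\le s$. Every neighbour of $K\setminus B$ lies in $A\cap B$ or in $W\cap A$, so there are at most $2s$ of them. Hence
\[
|T\cap A|\le g(2s)+s\le\exp_c(s).
\]
So $T$ is $c$-unbreakable, and $|T|\le u$.

It follows that we can compute an inclusion-maximal sparse set $T$ greedily, testing all subsets at each step, and that this is fast. Call $X\subseteq T$ \emph{tight} if $|X|=g(\kappa(X))$. For tight $X$, sparsity gives $T\cap C_X=X$. Thus distinct tight sets have distinct sets $C_X$.

\smallskip\noindent\emph{Step 2: the sets $C_X$ with $X$ tight cover $K\setminus T$.}
Let $x\in K\setminus T$. As $T\cup\{x\}$ is not sparse, there is an $X\subseteq T$ with
\[
|X|+1>g(\kappa(X\cup\{x\}))\ge g(\kappa(X))\ge|X|.
\]
The last two inequalities must be equalities. So $X$ is tight and, since $g$ is strictly increasing, $x\in C_X$.

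\smallskip\noindent\emph{Step 3: at most $2\cdot4^s|T|/g(s)$ tight sets $X$ have $\kappa(X)=s$.}
Let $X$ be such a set and $C:=C_X$. Call a component $D$ of $H[C]$ \emph{full} if $N(D)=N(C)$. For each $y\in N(C)$, the union of the components not adjacent to $y$ has at most $s-1$ neighbours, and so contains at most $g(s-1)$ elements of $T$. The components that are not full therefore contain at most $g(s)/8$ elements of $T$ in total. Hence at least $g(s)/2$ elements $x\in T$ lie in full components.

Let $D$ be the full component containing such an $x$. We claim that $D$ is important for $x$ in $K$. Let $D'$ be connected with $D\subseteq D'\subseteq K$ and $|N(D')|\le s$. The set $N(D)$ is disjoint from $C$, so $N(D)\subseteq N(C\cap D')$ and $|N(C\cap D')|\ge s$. By \eqref{eq:submod}, $|N(C\cup D')|\le s$. The maximality of $C$ gives $D'\subseteq C$, and so $D'=D$. This proves the claim.

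Moreover, $D$ determines $C$. By maximality, $C$ is the union of all components of $H-N(D)$ that are contained in $K$. So each tight $X$ with $\kappa(X)=s$ gives at least $g(s)/2$ pairs $(x,D)$, and different $X$ give different pairs. By Theorem~\ref{thm:important} there are at most $4^s|T|$ such pairs. This completes Step 3.

\smallskip
It follows that
\[
\sum_{X\text{ tight}}h(\kappa(X))\le\sum_{s\ge0}\frac{2\cdot4^s\,|T|\,h(s)}{g(s)}\le2|T|\sum_{s\ge0}2^{-s}=4|T|.
\]
Apply Lemma~\ref{lem:uncross} to the sets $C_X$ with $X$ tight. Let $D_1,\dots,D_p$ be the resulting sets and let $Z$ be the rest of $K$. By Step 2 and $s\le h(s)$, we have $|Z|\le|T|+4|T|\le 5u$. If $D_i$ comes from $C_X$, then $|N(D_i)|\le\kappa(X)$ and $g(\kappa(X))=|X|\le u$. This gives the other two bounds.
\end{proof}

\subsection{Computing Types}

\begin{lem}\label{lem:type}
If $S$ is well-linked, there is a fast computation of $\tp_q(R,S,\tpl X)$.
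\end{lem}
\begin{proof}
For $K\subseteq R$ write $\tp(K):=\tp_q(K,N(K),\tpl X)$. We first give a recursive procedure that computes $\tp(K)$ whenever $g(|N(K)|)\le u$. The empty set is trivial.

Otherwise choose $v\in K$, and let $K':=K\setminus\{v\}$ and $W:=N(K)\cup\{v\}$. Then $N(K')\subseteq W$ and $|W|\le u+1$. We test whether $W$ is well-linked by applying Menger's theorem to all pairs of subsets of equal size.

If $W$ is well-linked, we apply Lemma~\ref{lem:cover} to $K'$ and add $v$ to the resulting set $Z$.

If it is not, we find a separation $(A,B)$ of $I$ with $|W\cap A|>|A\cap B|$ and $|W\cap B|>|A\cap B|$. Let
\[
D_1:=K'\setminus B,\qquad D_2:=K'\setminus A,\qquad Z:=K\setminus(D_1\cup D_2).
\]
Then $Z\subseteq\{v\}\cup(A\cap B)$ has at most $u+1$ elements. Moreover $N(D_1)\subseteq(A\cap B)\cup(W\setminus B)$, and this set has fewer than $|W\cap B|+|W\setminus B|=|W|$ elements. So $|N(D_1)|\le|N(K)|$, and likewise for $D_2$.

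In both cases $K$ is partitioned into a set $Z\ni v$ with $|Z|\le6u$ and pairwise non-adjacent sets $D_i$, where $g(|N(D_i)|)\le u$ and $\sum_ih(|N(D_i)|)\le4u$. We compute the types $\tp(D_i)$ recursively. By \eqref{eq:h}, $\prod_i\|\tp(D_i)\|\le2^{4u}$. So the computation of $\tp(K)$ by Lemma~\ref{lem:compose} is fast. Each call on a non-empty set uses up its own element $v$, so there are at most $|K|$ such calls.

Finally, to compute $\tp(R)$, apply Lemma~\ref{lem:cover} with $K=R$ and $W=S$. Compute the types of the $D_i$ by the procedure above and combine them by Lemma~\ref{lem:compose}.
\end{proof}

Note that Lemma~\ref{lem:type} places no bound on $|S|$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $G$ be connected. We start with $R:=U$ and visit the nodes of $\TTT$ from the leaves upwards. We perform pruning steps for rank $q$ so that $R_v$ is $q$-reduced once $v$ has been visited. By Lemma~\ref{lem:prune}, each remaining node keeps its original type. In particular, $R_w$ and $U_w$ have the same neighbours in $\anc(w)$.

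To visit $v$, group its children $w$ by the set $S$ of neighbours of $U_w$ in $I$. Children in different groups have different types. If a group has at most $|S|$ members, Lemma~\ref{lem:branches} shows that there is nothing to prune in it.

Suppose that a group has more than $|S|$ members. We claim that $S$ is well-linked. Let $(A,B)$ be a separation of $I$. If its order is at least $|S|$, there is nothing to check. Otherwise one of the disjoint connected sets $U_w$ of the group avoids $A\cap B$, say $U_w\subseteq B\setminus A$. Then $S\subseteq B$, and so $|S\cap A|\le|A\cap B|$. This proves the claim.

The subtrees $R_w$ of the group are already $q$-reduced, so Lemma~\ref{lem:type} computes their types. For each type $\tau$ we keep at most $\|\tau\|$ children of that type and prune the others.

When the root has been visited, $R$ is $q$-reduced. We apply Lemma~\ref{lem:type} once more, with $S=\emptyset$. This gives $\tp_q(R,\emptyset,\tpl X)=\tp_q(U,\emptyset,\tpl X)$, from which we read off the answer. Lemma~\ref{lem:type} is used at most $|G|$ times, so the whole computation is fast.

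If $G$ is disconnected, we compute the type of each component and add these types one at a time. By \eqref{eq:h}, all partial sums have at most $2^{h(0)}$ branches. Each component $G_0$ satisfies $u_c(G_0)\le u_{c+1}(G)$, because the ordering formula can be relativised to one further parameter. Since $u_c(G)$ is positive and non-decreasing in $c$, a sufficiently large computable $f$ gives the stated bound.
\end{proof}

\section{Intractability on Unbreakable Sets}\label{sec:hard}

Let $T\subseteq U$ be $c$-unbreakable and $c$-orderable, and let $m:=|T|$. We define addition on a constant fraction of $T$. The colours used for this are chosen by us, so no formula has to verify them.

Up to equivalence there are only finitely many candidates for the ordering formula. We use colours for $T$, for the $c$ parameters, and to indicate the right candidate. A single formula then orders $T$. We also use colours for a depth-first search forest.

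\subsection{Comparing Small Sets}
Let $\mathit{link}(X,Y)$ say that $I$ has a subgraph containing $X\cup Y$, each component of which contains exactly one element of $X$ and exactly one element of $Y$. This is an $\MSO$-formula by Section~\ref{sec:dfs}. It implies $|X|=|Y|$. It holds if $|X|=|Y|$ and there are $|X|$ disjoint $X$--$Y$ paths.

Let $\theta$ be an integer with $4\exp_c(2\theta)<m$. Call a separation $(A,B)$ of $I$ of order at most $2\theta$ \emph{small} if $|T\cap A|\le\exp_c(|A\cap B|)$. In that case $|T\cap A|<m/4$. As $T$ is $c$-unbreakable, one of $(A,B)$ and $(B,A)$ is small. Hence $(A,B)$ is small as soon as $|T\cap A|\le m/2$.

A set $X$ of size at most $\theta$ is \emph{free} if no small separation $(A,B)$ of order less than $|X|$ has $X\subseteq A$. The next lemma is the usual argument for sets that are free with respect to a tangle \cite{GMX}.

\begin{lem}\label{lem:free}
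Let $a\le\theta$.
\begin{enumerate}[\em(1)]
\item Every $Y\subseteq T$ with $|Y|>\exp_c(a)$ contains a free set of size $a$.
\item Free sets $X$ and $X'$ satisfy $\mathit{link}(X,X')$ if, and only if, $|X|=|X'|$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The empty set is free. Let $X\subseteq Y$ be free of size $j<a$, and suppose that no $y\in Y\setminus X$ extends it to a free set. Then for each such $y$ there is a small separation of order at most $j$ whose first side contains $X\cup\{y\}$.

Let $(A,B)$ and $(A',B')$ be small, of order at most $j$, with $X\subseteq A\cap A'$. The separations $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ have orders summing to at most $2j$. Their first sides contain at most $m/2$ elements of $T$, so both are small. The first has order at least $j$, because $X$ is free. So the second has order at most $j$.

By repeating this, we obtain a small separation of order at most $j$ whose first side contains $Y$. Thus $|Y|\le\exp_c(j)$, a contradiction.

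(2) Let $|X|=|X'|$. If there are fewer than $|X|$ disjoint $X$--$X'$ paths, Menger's theorem gives a separation $(A,B)$ of order less than $|X|$ with $X\subseteq A$ and $X'\subseteq B$. One of $(A,B)$ and $(B,A)$ is small, which contradicts freeness. The converse holds for all sets.
\end{proof}

\subsection{Defining Addition}

\begin{lem}\label{lem:arith}
From $c$ one can compute numbers $b$ and $m_0$ and formulas with the following property. If $m\ge m_0$, then in a suitable colouring of $G$ the formulas define a copy of $(\{1,\dots,n\},<,+)$ on a subset of $T$, where $n=\lfloor m/2b\rfloor$.
\end{lem}
\begin{proof}
Let $\lg x:=\lfloor\log x\rfloor$ for $x\ge1$ and $\lg0:=0$, and let $\lg^{(j)}$ be the $j$-th iterate. For all integers $x\ge 0$ we have $2\lg x\le x$ and $2^{\lg x}\le\max\{x,1\}$. The latter gives, by induction on $c$,
\begin{equation}\label{eq:lg}
\exp_c(\lg^{(c)}x)\le\max\{x,\exp_c(0)\}.
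\end{equation}
Put $\theta:=\lg^{(c+2)}m$. Then $2\theta\le\lg^{(c+1)}m$, so $\exp_c(2\theta)\le\max\{\lg m,\exp_c(0)\}$. This is less than $m/4$ once $m$ is large enough, and so Lemma~\ref{lem:free} applies.

\smallskip\noindent\emph{Codes.}
A \emph{$0$-code} of a number $a\le\theta$ is an interval of $T$ of length $\exp_c(a)+1$ in which a free set of size $a$ is marked by a colour. By Lemma~\ref{lem:free}(1), every interval of this length can be made into such a code.

A \emph{$(j+1)$-code} of $a$ is an interval that consists of one element followed by a $j$-code of $e$ for each position $e$ at which the binary expansion of $a$ has a one. Positions are counted from $0$, so $e\le\lg a$. Every $a\le\lg m$ has a $(c+1)$-code, as its $0$-codes involve only numbers up to $\theta$.

The first element of each $j$-code gets a colour $B_j$, and one more colour marks the initial part of $T$ that is filled with codes. A $j$-code ends just before the next element with a colour $B_i$ for $i\ge j$, or at the end of this part. So the codes are definable.

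There are formulas $\mathit{eq}_j$ saying that two $j$-codes represent the same number. For $j=0$, apply $\mathit{link}$ to the marked sets and use Lemma~\ref{lem:free}(2). The formula $\mathit{eq}_{j+1}$ says that every $j$-code inside either of the two codes is $\mathit{eq}_j$-related to a $j$-code inside the other.

Let $\lambda_j(a)$ be the greatest length of a $j$-code of a number at most $a$. Then $\lambda_0(a)=\exp_c(a)+1$ and $\lambda_{j+1}(a)\le(\lg a+2)\,\lambda_j(\lg a)$. By \eqref{eq:lg},
\[
\lambda_{c+1}(a)\le(\lg a+2)^{c+1}\big(\max\{\lg a,\exp_c(0)\}+1\big)\le b\,(a+1)
\]
for an integer $b$ depending only on $c$.

\smallskip\noindent\emph{Cells.}
Let $\nu(i)$ be the exponent of $2$ in $i$. We fill an initial part of $T$ with $(c+1)$-codes of $\nu(1),\dots,\nu(n)$, in this order. There is enough room, because
\[
\sum_{i\le n}b\,(\nu(i)+1)\le2bn\le m .
\]
We identify $i$ with the first element of the $i$-th code. The order on $\{1,\dots,n\}$ is then definable, and so is the relation $\nu(i)=\nu(i')$.

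The least $i$ with $\nu(i)=l$ is $2^l$. So the powers of two are definable. The relation $\nu(i)<\nu(i')$ is definable too, by comparing first occurrences.

The greatest $i'\le i$ with $\nu(i')\ge l$, if there is one, is $2^l\lfloor i/2^l\rfloor$. Hence bit $l$ of $i$ is one if, and only if, this $i'$ exists and has $\nu(i')=l$. We can therefore define, for each $i$, the set of powers of two whose sum is $i$. Addition is now expressed by binary addition, with a set quantifier for the carries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $T$ of size $m=u_c(G)$ and colour $G$ as in Lemma~\ref{lem:arith}. We may assume that $m_0\ge2b$, so that $n\ge m/4b$. Let $D:=4bd$. Then $\ell\le Dn$.

Represent the number $D(i-1)+j$, for $1\le i\le n$ and $0\le j<D$, by the pair $(i,j)$. A set of such numbers is represented by $D$ subsets of $\{1,\dots,n\}$. Since $D$ is a constant, order and addition on $\{0,\dots,Dn-1\}$ are definable from order and addition on $\{1,\dots,n\}$.

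We use $D$ further colours to mark the numbers below $\ell$, and another $D$ colours to mark the positions of the ones in $w$. This is the colouring $G_w$. Let $\phi$ be the translation of the sentence $\psi$ from Theorem~\ref{thm:linh}. Then $G_w\models\phi$ if, and only if, $w\in L$.
\end{proof}

\section{Putting It All Together}\label{sec:main}

The condition $u_c(G)=o(\log|G|)$ for all $c$ is equivalent to the following.
\begin{equation}\label{eq:cond}
\text{For all $c,d\ge1$ there is a $\beta$ such that $u_c(G)\le\tfrac1d\log|G|+\beta$ for all $G\in\CCC$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:cond} holds, and apply it with $c=d=f(|\phi|)$. The algorithm of Theorem~\ref{thm:alg} then runs in time $2^{c\beta}|G|^{a+1}$ on $\CCC$. Similarly, if $u_c(G)=O(\log|G|)$ for every $c$, it runs in polynomial time for each fixed $\phi$.

Conversely, suppose that model-checking on $\CCC$ takes time $f'(|\phi|)\cdot|G|^{O(1)}$, where we may assume $f'(x)\ge x$. For fixed $\phi$ and $G\in\CCC$, the algorithm yields a circuit of size at most $(f'(|\phi|)\cdot|G|)^{a'}$ that evaluates $\phi$ on the colourings of $G$. The constant $a'$ does not depend on $\phi$.

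Let $L$ and $\delta$ be as in (LH). Given $c$ and $d$, let $d':=\lceil a'd/\delta\rceil$, and let $\phi$ be the sentence of Theorem~\ref{thm:hard} for $L$, $c$ and $d'$. Substituting constants and bits of $w$ for the inputs of the circuit, we obtain a circuit for $L$ on inputs of length $d'u_c(G)$. Unless $u_c(G)$ is below a constant, it follows that
\[
\delta\,d'\,u_c(G)\le a'\log|G|+a'\log f'(|\phi|).
\]
This proves \eqref{eq:cond}. If the problem is only in XP, the same argument with $d'=1$ and an exponent depending on $\phi$ gives $u_c(G)=O(\log|G|)$.
\end{proof}

The proof also shows that, under (LH), the problem is fpt with a computable function of the parameter if, and only if, $\beta$ in \eqref{eq:cond} can be computed from $c$ and $d$.

By \emph{non-uniform ETH} we mean the following statement, in the sparse form suggested by \cite{IPZ01}. There is a $\delta>0$ such that, for all large $m$, deciding satisfiability of 3-CNF formulas with $m$ variables and at most $m/\delta$ clauses requires circuits of size $2^{\delta m}$. Like (LH), it is assumed for all large lengths, because an arbitrary class may contain graphs of very few sizes.

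\begin{cor}\label{cor:eth}
Assume non-uniform ETH.
\begin{enumerate}[\em(1)]
\item If $\MC(\MSO_2,\CCC)$ is fpt, then $u_c(G)=o(\log|G|\log\log|G|)$ on $\CCC$ for all $c$. If it is in \textup{XP}, the same holds with $O$ in place of $o$.
\item Every fixed sentence can be evaluated in quasi-polynomial time on the colourings of $\CCC$ if, and only if, each $u_c$ is poly-logarithmically bounded on $\CCC$.
\end{enumerate}
\end{cor}
\begin{proof}
Satisfiability is in $\LinH$: guess an assignment, choose a clause universally, and check it. The formulas in the hypothesis have $O(m\log m)$ bits. So, allowing padding, we have a language in $\LinH$ that needs circuits of size $2^{\Omega(\ell/\log\ell)}$ for all large $\ell$. Use this language in the previous proof, together with Theorem~\ref{thm:alg} for the upper bound in (2).
\end{proof}

\subsection{Removing the Order, and Tree-Width}

\begin{prop}\label{prop:auto}
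\leavevmode
\begin{enumerate}[\em(1)]
\item There is a constant $c_0$ such that every well-linked set is $c_0$-orderable.
\item For all $c$ and $t$ there is a $c'$ such that, in graphs with no subdivision of $K_t$, every $c$-unbreakable set is $c'$-orderable.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T$ be $c$-unbreakable, with $c=0$ in (1). Then $T$ meets at most $2\exp_c(0)+1$ components of $G$. These can be ordered separately, so we may assume that $G$ is connected.

For a node $v$ of $\TTT$ and a set $S$, let $p$ be the number of children $w$ of $v$ such that $U_w$ meets $T$ and has neighbourhood $S$. Putting half of these sets $U_w$ on each side gives a separation with separator $S$. Hence $p\le2\exp_c(|S|)+1$.

In (1) this gives $p\le\max\{2,|S|\}^3$. In (2) we have $p\le2\exp_c(t)+1$ if $|S|<t$. If $|S|\ge t$, then $p<\binom t2$, as otherwise paths through the sets $U_w$ form a subdivision of $K_t$. So in both cases $p\le\max\{2,|S|\}^r$, for an $r$ depending at most on $c$ and $t$.

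Now reduce $U$ for rank $r$, with $\tpl X=(U,V(G))$. By Lemma~\ref{lem:branches}, whenever a pruning step is possible, we can choose one that deletes no element of $T$. So $T$ lies in an $r$-reduced subtree, and Theorem~\ref{thm:order} applies.
\end{proof}

\begin{cor}
Assume \textup{(LH)} and let $\CCC$ exclude a topological minor. Then $\MC(\MSO_2,\CCC)$ is fpt if, and only if, for every $c$ the $c$-unbreakable sets in graphs $G\in\CCC$ have size $o(\log|G|)$. It is in \textup{XP} if, and only if, they have size $O(\log|G|)$.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:auto}(2).
\end{proof}

\begin{cor}\label{cor:tw}
For all $c\ge c_0$ and all graphs $G$, we have
$\Omega(\tw(G))\le u_c(G)\le3\exp_c(\tw(G)+3)$.
\end{cor}
\begin{proof}
We have $\tw(G)\le\tw(I)\le\tw(G)+2$. Every graph of tree-width $k$ has a well-linked set of size $\Omega(k)$, see \cite{HarveyW17}. With Proposition~\ref{prop:auto}(1) this gives the lower bound. For every set $T$, the graph $I$ has a separation of order at most $\tw(I)+1$ with at least a third of $T$ on each side. This gives the upper bound.
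\end{proof}

So Theorem~\ref{thm:alg} contains Courcelle's theorem, with polynomial instead of linear time. Corollary~\ref{cor:eth} contains a non-uniform version of the lower bound of \cite{Kreutzer12}, with more colours.

\subsection{Examples}
In the first two examples $1\le w=w(n)\le n$. The hardness claims hold under either of our two hypotheses.

\begin{exa}[Narrow grids]
In the $(w\times n)$-grid, let $T$ consist of the first $\min\{n,\exp_c(w)\}$ vertices of the top row. As $T$ lies on a path, it is $c$-orderable once $c$ exceeds an absolute constant.

It is also $c$-unbreakable. For separations of order at least $w$ this is trivial. A separator of size $s<w$ misses some row. All columns that it misses lie strictly on the side of that row, so the other side contains at most $s$ vertices of $T$.

Hence, if $w(n)\ge\log^{(j)}n$ for some $j$ and infinitely many $n$, then $u_c\ge n$ infinitely often for some $c$, and model-checking is not in XP. Otherwise Corollary~\ref{cor:tw} gives $u_c=o(\log n)$ for all $c$, and model-checking is fpt.
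\end{exa}

\begin{exa}[Complete bipartite graphs]
In $K_{w,n}$, call a vertex on the side of size $n$, together with its $w$ edges, a \emph{star}. Suppose that $T$ is ordered using parameters $Z_1,\dots,Z_c$. Two stars coloured alike by $Z_1,\dots,Z_c$ and $T$ are exchanged by an automorphism of the coloured graph, so neither of them meets $T$. Hence
\[
u_c\le w+(w+1)2^{(c+1)(w+1)} .
\]

Conversely, $d$ sets of edges can give different colourings to $\min\{n,2^{dw}\}$ stars. Order the side of size $w$ along a path. The centres of these stars can then be ordered lexicographically. All stars missed by a separator of size less than $w$ lie on the same side of it. So, for $c$ large in terms of $d$, these centres form a $c$-unbreakable set, and $u_c\ge\min\{n,2^{dw}\}$.

It follows that model-checking is fpt if, and only if, $w(n)=o(\log\log n)$. By the same argument, any $\min\{n,\exp_c(w)\}$ centres form a $c$-unbreakable set. The case $w=\lceil\log\log\log n\rceil$ therefore shows that orderability cannot be dropped in general.
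\end{exa}

\begin{exa}[Subdivisions]
Let $G$ be a subdivision of a graph with $m$ edges and no isolated vertices. Any initial segment of a subdivided edge is cut off by two elements. So each subdivided edge contains at most $2\exp_c(2)+1$ elements of a $c$-unbreakable set, and $u_c(G)=O(m)$ for each fixed $c$.

Such graphs form a tractable class whenever $m=o(\log|G|)$. Subdividing cubic expanders gives tractable classes of tree-width $\Theta(m)$, which can be as close to logarithmic as we like.
\end{exa}

\section{Conclusion and Further Work}\label{sec:conclusion}

We have seen that the cost of $\MSO_2$ on the colourings of a graph is governed by its largest unbreakable and orderable sets. Under (LH) this determines the tractable classes closed under colourings. Three questions remain.

First, orderability is a logical condition, which we removed only for classes excluding a topological minor. It would be good to have a combinatorial description of $u_c$ on all graphs. The general problem of characterising orderable classes is discussed in \cite{BlumensathC14}.

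Second, our lower bound lets the number of colours grow with the sentence. We have no exact criterion for a fixed number of colours, or for uncoloured classes closed under subgraphs. Theorem~\ref{thm:alg} applies to such classes, but Theorem~\ref{thm:hard} does not.

Third, both halves of the proof quantify over sets of edges, to define search trees and disjoint paths. We therefore do not settle the conjecture from \cite{Kreutzer12} on $\MSO_1$ and hereditary classes of poly-logarithmically unbounded clique-width. An analogue of Theorem~\ref{thm:order} for $\MSO_1$ would be a natural first step towards it.

\end{document}
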